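\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vsp}{\vspace{4mm}}
\newcommand{\A}{{\cal A}}
\newcommand{\De}{\Delta}
\newcommand{\va}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf ON THE ORDER OF THE MODES OF A VERTEX OPERATOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vsp

{\bf Abstract}
\vsp

{\it Akman proved that on a vertex operator superalgebra with the Wick product, a mode $u_n$ is a differential operator of order $\leq n+1$ if $n\geq 0$, and a left multiplication if $n<0$. We obtain both statements from one count of subscripts, without evaluating any of the forms $\Phi^k$ which define the order. Up to left multiplications, each new argument of a form amounts to a commutator with some $a_{-1}$, and such a commutator lowers subscripts. Once they are all negative, what remains is a left multiplication which kills the vacuum, and is therefore zero. The same idea gives a version of Grothendieck's commutator criterion that is valid for vertex operator superalgebras, and a closed formula with coefficients $\pm1$ for all the forms of a mode.}
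\vsp

\vsp

{\bf 1 Introduction}
\vsp

A Batalin-Vilkovisky operator is odd, has square zero, and is of second order. On a supercommutative associative algebra, the order of an operator $\De$ can be measured by iterated commutators with multiplications {\bf [Gr]}, or by Koszul's multilinear forms $\Phi^k_\De$ {\bf [Ko]}. The example of Lian and Zuckerman {\bf [LZ]}, however, comes from a vertex operator superalgebra (VOSA), whose Wick product is in general neither supercommutative nor associative. Akman extended Koszul's forms to arbitrary superalgebras, and determined a bound on the order of every mode of a vertex operator ({\bf [A]}, Theorem~2.2). We give a simpler proof of her theorem.
\vsp

We know of two earlier proofs, both short. Akman first evaluates $\Phi^2_{u_n}(a,\;\cdot\;)$, arriving at the Wick formula
\[
[u_n,a_{-1}]-(u_na)_{-1}=\sum_{i=0}^{n-1}\binom{n}{i}(u_ia)_{n-1-i}\qquad (n\geq0).
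\]
She then uses an induction on $n$, and a second induction which absorbs the first argument of a form into the operator. The negative modes are treated separately, by the formula for the modes of an iterate. The shortest account we know is Rosellen's ({\bf [R]}, Section~3.1.3). He builds the absorption of the first argument into the definition of order, so that the case $n\geq0$ can be read off from the Wick formula. To recover Akman's statement from his, one adds the derivation of that formula, the comparison of the two definitions, and the negative modes.
\vsp

Both proofs depend on an exact cancellation: the term $(u_na)_{-1}$ must remove the one negative mode in $[u_n,a_{-1}]$. We let negative modes accumulate instead. They are left multiplications, so a single evaluation on the vacuum removes all of them at the end. Then no form has to be computed and no binomial coefficient has to be known. One induction remains, which follows Akman's definition as it stands and covers every $n\in\Z$. Like the earlier proofs, ours rests on the commutator formula, but it uses only the range of the subscripts in that formula.
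\vsp

Neglecting left multiplications is a familiar device. Kosmann-Schwarzbach and Laurent-Gengoux use it for operators of low order on supercommutative associative algebras ({\bf [KL]}, Section~2). Akman and Ionescu {\bf [AI]} split the endomorphisms of a unital algebra into left multiplications and operators killing the identity, and projections of iterated commutators underlie Voronov's derived brackets {\bf [V]}. Our contribution is to combine this device with the filtration of modes by their subscripts.
\vsp

Section~2.1 recalls the definition of order, and Section~2.2 contains the whole proof. Section~3 gives two by-products and shows that the bound $n+1$ is attained.
\vsp

For the definition of a VOSA $V$ we refer to {\bf [FLM, K]}. We write $v(z)=\sum v_mz^{-m-1}$ for the vertex operator of $v\in V$. Each mode $v_m$ has the superdegree $|v|$ of $v$, and all brackets of operators are supercommutators. The {\it Wick product} is $ab=a_{-1}b$. We need the following parts of the axioms. The vacuum $\va$ is a two-sided identity for the Wick product, and $v_m\va=0$ for $m\geq0$. The operator $T=L_{-1}$ acts as $d/dz$, that is,
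\begin{equation}\label{der}
(Tv)_m=-m\,v_{m-1}.
\end{equation}
Finally, a residue of the Jacobi identity is the commutator formula $[a_p,v_m]=\sum_{i\geq0}\binom{p}{i}(a_iv)_{p+m-i}$. We use it only for $p=-1$:
\begin{equation}\label{com}
[a_{-1},v_m]=\sum_{i\geq0}(-1)^i(a_iv)_{m-1-i}\qquad(m\in\Z).
\end{equation}
The sum is finite, since $a_iv=0$ for large $i$.
\vsp

\vsp

{\bf 2 Higher Order Differential Operators}
\vsp

{\it 2.1 Definitions}
\vsp

Let $\A$ be a superalgebra with identity $1$, not assumed supercommutative or associative, and let $\ell_a$ be left multiplication by $a$. We take elements and operators to be homogeneous and extend by linearity. Arguments are numbered by superscripts, to keep them apart from modes. Akman's forms of a linear operator $\De$ are
\begin{align*}
\Phi^1_\De(b)={}&\De(b)-\De(1)b,\\
\Phi^{k+1}_\De(a^1,\dots,a^k,b)={}&\Phi^k_\De(a^1,\dots,a^{k-1},a^kb)-\Phi^k_\De(a^1,\dots,a^k)\,b\\
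&-(-1)^{|a^k|(|\De|+|a^1|+\cdots+|a^{k-1}|)}\,a^k\,\Phi^k_\De(a^1,\dots,a^{k-1},b),
\end{align*}
and $\De$ is a {\it differential operator of order} $\leq r$ if $\Phi^{r+1}_\De\equiv0$. This is the unital version of the definition in {\bf [A]}. The other version, which starts from $\Phi^1_\De=\De$, gives the same forms whenever $\De(1)=0$, and in particular for the modes $u_n$ with $n\geq0$.
\vsp

Fix $a^1,a^2,\dots$ and regard each form as an operator in its last argument,
\[
X_k=\Phi^k_\De(a^1,\dots,a^{k-1},\;\cdot\;).
\]
Its superdegree is $|\De|+|a^1|+\cdots+|a^{k-1}|$, so the definition reads
\begin{equation}\label{rec}
X_1=\De-\ell_{\De(1)},\qquad X_{k+1}=[X_k,\ell_{a^k}]-\ell_{X_k(a^k)}.
\end{equation}
Applying (\ref{rec}) to the identity gives $X_1(1)=0$ and $X_{k+1}(1)=\pm a^kX_k(1)$. Hence
\begin{equation}\label{vac}
X_k(1)=0\qquad(k\geq1).
\end{equation}
\vsp

{\it 2.2 The Order of a Mode}
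\vsp

{\bf Theorem 2.1 ([A])} {\it Let $V$ be a VOSA with the Wick product, and let $u\in V$ and $n\in\Z$. Then
\[
\Phi^k_{u_n}\equiv0\qquad\mbox{for all $k\geq1$ with $k\geq n+2$.}
\]
Thus $u_n$ is a differential operator of order $\leq n+1$ if $n\geq0$. If $n\leq-1$, it is a left multiplication and all its forms vanish.}
\vsp

{\it Proof.} Let $M_p$ be the span of all modes $v_m$ with $v\in V$ and $m\leq p$. By (\ref{der}) we have $v_{-1-j}=(T^jv/j!)_{-1}$ for $j\geq0$, so $M_{-1}$ is exactly the space of left multiplications. By (\ref{com}), a commutator with $\ell_a=a_{-1}$ sends $M_p$ into $M_{p-1}$.

Take $\De=u_n\in M_n$ in (\ref{rec}). Each step forms one such commutator and subtracts an element of $M_{-1}$, so by induction on $k$,
\[
X_k\in M_{n+1-k}+M_{-1}.
\]
For $k\geq n+2$ this says that $X_k=\ell_c$ for some $c\in V$, and $c=X_k(\va)=0$ by (\ref{vac}). $\Box$
\vsp

{\bf Remark 2.2} {\it Neither the weight grading nor any Virasoro operator other than $L_{-1}$ was used, so the proof applies to every vertex superalgebra in characteristic zero.}
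\vsp

\vsp

{\bf 3 Explicit Formulas}
\vsp

{\it 3.1 Iterated Commutators}
\vsp

Suppose that the commutator of two left multiplications of $\A$ is again a left multiplication. In other words, $\A$ is a unital left pre-Lie algebra. It is known that a VOSA has this property {\bf [BK]}; in the notation above it follows from $[M_{-1},\ell_a]\subset M_{-2}\subset M_{-1}$. Put
\[
\Gamma_0=\De,\qquad \Gamma_r=[\cdots[[\De,\ell_{a^1}],\ell_{a^2}],\dots,\ell_{a^r}].
\]

{\bf Proposition 3.1} {\it In such an algebra, for every $r\geq0$,
\[
\Phi^{r+1}_\De(a^1,\dots,a^r,b)=\Gamma_r(b)-\Gamma_r(1)\,b.
\]
Hence $\De$ has order $\leq r$ if and only if $\Gamma_r$ is a left multiplication for all $a^1,\dots,a^r$.}
\vsp

{\it Proof.} By (\ref{rec}), the hypothesis, and induction on $r$, the difference $\Gamma_r-X_{r+1}$ is a left multiplication $\ell_c$. Then $c=\Gamma_r(1)$ by (\ref{vac}). The last statement follows because an operator $\Gamma$ is a left multiplication exactly when $\Gamma=\ell_{\Gamma(1)}$. $\Box$
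\vsp

{\bf Remark 3.2} {\it Grothendieck's definition asks for $\Gamma_{r+1}=0$, and a footnote in {\bf [A]} points out that it is unsuitable for VOSA's. Proposition~3.1 shows that it is enough to stop his recursion one step earlier, at the left multiplications. For this variant of the definition in the associative setting, see {\bf [GS]}, Section~2.1. For supercommutative associative algebras, the equivalence of Grothendieck's, Koszul's, and Akman's definitions is proved in {\bf [AI]}.}
\vsp

\vsp

{\it 3.2 The Forms of a Mode}
\vsp

If we keep the coefficients which the proof of Theorem~2.1 ignores, we obtain every form explicitly.
\vsp

{\bf Proposition 3.3} {\it In a VOSA, for all $n\in\Z$ and $r\geq0$,
\[
\Phi^{r+1}_{u_n}(a^1,\dots,a^r,b)=\varepsilon\sum_{\substack{i_1,\dots,i_r,\,m\,\geq\,0\\ i_1+\cdots+i_r+m\,=\,n-r}}(-1)^{n-m}\,(a^r_{i_r}\cdots a^1_{i_1}u)_m\,b,
\]
where $\varepsilon=\prod_{j=1}^r(-1)^{|a^j|(|u|+|a^1|+\cdots+|a^{j-1}|)}$.}
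\vsp

{\it Proof.} Write (\ref{com}) as
\[
[v_m,\ell_a]=(-1)^{|a||v|}\sum_{i\geq0}(-1)^{i+1}(a_iv)_{m-(i+1)}.
\]
Applying this $r$ times, starting from $u_n$, we find that $\Gamma_r(b)$ is the sum in the statement with $m$ allowed to be any integer. By Proposition~3.1 it remains to apply the linear map $\Gamma\mapsto\Gamma-\ell_{\Gamma(\va)}$. This map fixes the modes with $m\geq0$, which kill the vacuum. It sends the modes with $m<0$ to zero, since they are left multiplications. $\Box$
\vsp

{\bf Remark 3.4} {\it The sum is empty for $r>n$, in agreement with Theorem~2.1. For $r=n\geq0$ it has the single term
\[
\Phi^{n+1}_{u_n}(a^1,\dots,a^n,b)=(-1)^n\varepsilon\,(a^n_0\cdots a^1_0u)_0\,b.
\]
In the level one affine vertex operator algebra of $sl_2$, the standard generators satisfy $h_0e=2e$ and $e_0f=h$. Therefore $\Phi^{n+1}_{e_n}(h,\dots,h,f)=(-2)^nh\neq0$, and $e_n$ has order exactly $n+1$ for every $n\geq0$.}
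\vsp

\vsp

REFERENCES.
\vsp

[A] F. AKMAN, On some generalizations of Batalin-Vilkovisky algebras, {\it J. Pure Appl. Algebra} {\bf 120} (1997), 105-141; preprint q-alg/9506027.
\vsp

[AI] F. AKMAN AND L.M. IONESCU, Higher derived brackets and deformation theory I, preprint math/0504541.
\vsp

[BK] B. BAKALOV AND V.G. KAC, Field algebras, {\it Int. Math. Res. Not.} (2003), no.~3, 123-159.
\vsp

[FLM] I.B. FRENKEL, J. LEPOWSKY, AND A. MEURMAN, ``Vertex operator algebras and the Monster'', Academic Press, 1988.
\vsp

[GS] V. GINZBURG AND T. SCHEDLER, Differential operators and BV structures in noncommutative geometry, preprint arXiv:0710.3392.
\vsp

[Gr] A. GROTHENDIECK, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, {\it Publ. Math. IH\'ES} {\bf 32} (1967), Section~16.8.
\vsp

[K] V.G. KAC, ``Vertex algebras for beginners'', 2nd ed., University Lecture Series {\bf 10}, AMS, 1998.
\vsp

[KL] Y. KOSMANN-SCHWARZBACH AND C. LAURENT-GENGOUX, The modular class of a twisted Poisson structure, preprint math/0505663.
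\vsp

[Ko] J.-L. KOSZUL, Crochet de Schouten-Nijenhuis et cohomologie, {\it Ast\'erisque}, hors s\'erie (1985), 257-271.
\vsp

[LZ] B.H. LIAN AND G.J. ZUCKERMAN, New perspectives on the BRST-algebraic structure of string theory, {\it Commun. Math. Phys.} {\bf 154} (1993), 613-646.
\vsp

[R] M. ROSELLEN, ``A course in vertex algebra'', preprint math/0607270.
\vsp

[V] TH. VORONOV, Higher derived brackets and homotopy algebras, {\it J. Pure Appl. Algebra} {\bf 202} (2005), 133-153.

\end{document}
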